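\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{oss}{Remark}

\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\JJ}{\boldsymbol{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{Approximate controllability of\\ Cahn--Hilliard--Navier--Stokes systems by stirring:\\ unmixing and the critical temperature}
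\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider the nonlocal Cahn--Hilliard--Navier--Stokes system with degenerate mobility and logarithmic potential, controlled by a force which acts on the fluid only. Such a force can merely stir the mixture. We prove that it can nevertheless steer every nonconstant concentration profile close to every other profile of the same mass, fully separated ones included, with an error that vanishes with the interaction range $\ep$. In a bounded container in two or three dimensions this holds at every temperature. The minimal control time is of exact order $\ep^2$ below the critical temperature, and of exact order $\ep$ at and above it. For the periodic system, and for the classical local model in two dimensions, controllability holds if and only if the temperature is subcritical. In the periodic case four Fourier modes suffice. We also compute the limit of the optimal value of the associated tracking problem.
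\end{abstract}

\section{Introduction}\label{intro}

The flow of two incompressible, partially miscible fluids of equal density at a constant temperature $\theta>0$ is often described by a velocity $\uu$ and a concentration difference $\ph\in[-1,1]$ which solve
\begin{align}
&\uu_t-2\dv(\nu(\ph)D\uu)+(\uu\cdot\nabla)\uu+\nabla\pi=\mu\nabla\ph+\vv,\qquad \dv\uu=0,\label{ns}\\
&\ph_t+\uu\cdot\nabla\ph=\dv(m(\ph)\nabla\mu),\qquad \mu=F'(\ph)-K_\ep*\ph,\label{nl}
\end{align}
in $Q:=\Omega\times(0,T)$, with $\uu=\mathbf0$ and $m(\ph)\nabla\mu\cdot\nn=0$ on $\partial\Omega$. Here $D\uu$ is the symmetric gradient, $\vv$ is an external force, $K_\ep=\ep^{-d}K(\cdot/\ep)$ is an interaction kernel of range $\ep$, and the convolution is taken over $\Omega\subset\R^d$. We use the mobility and the entropy that come from the particle model of \cite{GL}:
\begin{equation}\label{mF}
m(s)=1-s^2,\qquad F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big).
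\end{equation}
The \emph{critical temperature} is $\theta_c:=\int_{\R^d}K$. The bulk free energy $F(s)-\theta_cs^2/2$ is a double well exactly when $\theta<\theta_c$. We also treat the classical local model (model H), in which \eqref{nl} is replaced by
\begin{equation}\label{loc}
\ph_t+\uu\cdot\nabla\ph=\Delta\mu,\qquad \mu=-\ep^2\Delta\ph+F'(\ph)-\theta_c\ph,
\end{equation}
with $\partial_{\nn}\ph=\partial_{\nn}\mu=0$ on $\partial\Omega$.

Weak and strong solutions to \eqref{ns}--\eqref{mF} were constructed in \cite{FGR} and \cite{FGGS}. Frigeri, Grasselli and Sprekels \cite{FGS}, extending \cite{FRS}, took $\vv$ as a control in two dimensions and minimized
\begin{align}
\mathcal J={}&\frac{\beta_1}2\|\uu-\uu_Q\|^2_{L^2(Q)}+\frac{\beta_2}2\|\ph-\ph_Q\|^2_{L^2(Q)}
+\frac{\beta_3}2\|\uu(T)-\uu_\Omega\|_{L^2(\Omega)}^2\nonumber\\
&+\frac{\beta_4}2\|\ph(T)-\ph_\Omega\|_{L^2(\Omega)}^2+\frac\gamma2\|\vv\|^2_{L^2(Q)}.\label{cost}
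\end{align}
They obtained optimal controls and first-order conditions. Related problems are studied in \cite{CGS,HW,RS}.

Such results do not tell how close to the targets the state can come, and this is the question we address. The mean value $M\in(-1,1)$ of $\ph$ is conserved. We fix it and set
\[
X:=\Big\{\ph\in L^2(\Omega):\ |\ph|\le1,\ \int_\Omega\ph=M|\Omega|\Big\}.
\]
Given $\delta>0$, we ask whether the following property holds, where $\|\cdot\|$ is the $L^2(\Omega)$ norm.

\medskip\noindent
\textbf{(AC)$_\delta$}\quad For all regular velocities $\uu_0,\uu_1$ and all $\ph_0,\ph_1\in X$ with $\|\ph_0-M\|\ge\delta$, there is a control $\vv$ such that the solution issuing from $[\uu_0,\ph_0]$ satisfies
\[
\|\uu(T)-\uu_1\|+\|\ph(T)-\ph_1\|\le\delta .
\]

One would expect a negative answer. An incompressible flow only rearranges the values of $\ph$. If $K=0$, then $\int_\Omega G(\ph)$ is nonincreasing for every convex $G$, whatever the control. Accordingly, stirring has mostly been studied as a means of homogenizing a scalar \cite{HRR,KNRT} or of suppressing phase separation \cite{FFIT}. The global controllability results that we know for Cahn--Hilliard models use a source in the phase equation \cite{HMT,HMW}. The question for the coupled system, with a control in the fluid equation among the options, is raised in \cite[Section~6.4]{HMT}.

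We show that the answer is positive when the container is large compared with the interaction range. More precisely, we prove the following.
\begin{itemize}
\item For the nonlocal system in a bounded domain, \textbf{(AC)$_\delta$} holds at every temperature if $\ep$ is small. For small $\delta$, the minimal time is of order $\ep^2$ if $\theta<\theta_c$ and of order $\ep$ if $\theta\ge\theta_c$. If $M\neq0$, even the perfectly mixed state can be unmixed (Theorem~\ref{main}).
\item For the periodic nonlocal system and for the local system, \textbf{(AC)$_\delta$} holds for small $\ep$ if $\theta<\theta_c$. If $\theta\ge\theta_c$ and $\delta$ is small, it fails for all $\ep$ and $T$. In the periodic case the control takes values in a fixed four-dimensional space (Theorem~\ref{thresh}).
\item Whenever controllability holds, whole concentration histories can be tracked, and the optimal value of \eqref{cost} with $\beta_1=\gamma=0$ has an explicit limit (Corollary~\ref{track}).
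\end{itemize}
The smallness of $\ep$ cannot be avoided (Remark~\ref{fixed}). Our controls are large: the pointwise constraints on $\vv$ used in \cite{FGS} are not imposed.

The proof has two parts. First, fast stirring replaces the current profile by any profile that it majorizes. Alternating this with short periods of rest, we can follow any path along which enough mass flows uphill through every level set. Second, we construct such paths. The spinodal instability, or else the depletion layer at the wall, gives an uphill flux at a few levels. A cascade of small peaks then carries this gain to all levels, up to nearly pure phases. Each peak gains at its top and loses further down, and its loss is covered by a larger number of lower peaks.

The first part is analogous to the reduction of open quantum systems with fast unitary control to their spectra \cite{MEDS,STK,Y}. It uses permutations of cubes as in \cite{BG}. For the four-mode result we use the saturation method of \cite{AS}, in the form given in \cite{GHM}; see \cite{N} for its application to particle trajectories. The second part is the main new ingredient.

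Section~\ref{state} contains the assumptions and the facts that we need about the state system. Sections~\ref{stir} and~\ref{unmix} carry out the two parts just described. The main results are stated and proved in Section~\ref{contr}. The letter $C$ denotes positive constants that may change from line to line. They may depend on $\ep$ in Section~\ref{stir}; elsewhere such a dependence is shown by a subscript.

\section{Notation and known results for the state system}\label{state}

Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. Let $G_{div}$ be the usual space of solenoidal $L^2$ fields, with Leray projector $\mathbb P$. The \emph{regular velocities} are the elements of the space $\mathcal U$ of solenoidal fields in $C^2(\overline\Omega)^d$ which vanish on $\partial\Omega$. We assume:
\begin{description}
\item[(V)] $\nu$ is Lipschitz continuous on $[-1,1]$, and $\nu\ge\nu_1>0$.
\item[(K)] $K$ is smooth, radial, nonnegative, not identically zero, and compactly supported in the unit ball.
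\end{description}
We work in one of three settings.
\begin{description}
\item[(N)] The nonlocal system in a smooth, bounded, connected domain, with $d\in\{2,3\}$ and controls in $L^2(0,T;G_{div})$.
\item[(P)] The nonlocal system on $\Omega=(\R/2\pi\mathbb Z)^2$, with constant $\nu$. Velocities have zero mean, and all conditions at $\partial\Omega$ are void. The controls are piecewise constant in time, with values in
\[
\mathcal E:=\operatorname{span}\big\{k^\perp\cos(k\cdot x),\ k^\perp\sin(k\cdot x):\ k=(1,0),(1,1)\big\}.
\]
\item[(L)] The local system in a smooth, bounded, connected domain, with $d=2$, $\nu\in C^2$ and controls in $L^2(0,T;G_{div})$. Here initial concentrations are always taken in $X\cap V$.
\end{description}
Since $mF''=\theta$, the concentration equation reads
\begin{equation}\label{conv}
\ph_t+\uu\cdot\nabla\ph=A_\ep\ph:=\dv\JJ_\ep(\ph),
\end{equation}
where $\JJ_\ep(\ph)=\theta\nabla\ph-m(\ph)\nabla K_\ep*\ph$ in \textbf{(N)} and \textbf{(P)}, and $\JJ_\ep(\ph)=\nabla\mu$ in \textbf{(L)}. Up to a gradient, the capillary force is $\boldsymbol f(\ph):=\ph\,\nabla K_\ep*\ph$ in the nonlocal case and $\boldsymbol f(\ph):=-\ph\nabla\mu$ in the local one.

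\begin{lem}\label{basic}
For $\uu\in C^1([0,T];\mathcal U)$ and $\ph_0\in X$, equation \eqref{conv} has a unique weak solution $\ph\in C([0,T];H)\cap L^2(0,T;V)$ with values in $X$. Moreover:
\begin{itemize}
\item[(a)] If $\uu$ is fixed and the initial data converge weakly in $H$, then the solutions converge in $C([t_0,T];H)$ for every $t_0>0$.
\item[(b)] $\JJ_\ep(\ph)\in L^2(Q)^d$. For $T\le1$ its norm is bounded in terms of $\ep$, $\ph_0$ and $\int_0^T\|\nabla\uu\|_\infty$ only.
\item[(c)] $\|\ph(t)\|^2\le\|\ph_0\|^2+C\ep^{-2}t$, with $C$ independent of $\uu$.
\item[(d)] $\ph(t)\to\ph_0$ in $H$ as $t\to0$, uniformly for $\uu$ bounded in $L^\infty(0,T;\mathcal U)$.
\end{itemize}
\end{lem}

\begin{proof}
Existence is standard; see \cite{FGR} for the nonlocal case and \cite{A} for the local one. In the nonlocal case, testing by $\ph$ gives
\begin{equation}\label{l2}
\frac12\frac d{dt}\|\ph\|^2+\theta\|\nabla\ph\|^2=\int_\Omega m(\ph)\nabla\ph\cdot\nabla K_\ep*\ph
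\le\frac\theta2\|\nabla\ph\|^2+\frac C{\ep^2}\int_\Omega m(\ph),
\end{equation}
which proves (b) and (c). For two solutions with velocities $\uu$ and $\uu'$, testing the difference of the equations by $\ph-\ph'$ gives
\begin{equation}\label{stab}
\frac d{dt}\|\ph-\ph'\|^2\le C_\ep\big(\|\ph-\ph'\|^2+\|\uu-\uu'\|^2\big).
\end{equation}
This yields uniqueness. In (a), the Aubin--Lions lemma and uniqueness give convergence in $L^2(Q)$, and \eqref{stab} upgrades it to $C([t_0,T];H)$.

In the local case, put $\mathcal G(\ph)=\int_\Omega(\frac{\ep^2}2|\nabla\ph|^2+F(\ph)-\frac{\theta_c}2\ph^2)$. Since $F''\ge\theta$,
\begin{gather}
\frac12\frac d{dt}\|\ph\|^2+\ep^2\|\Delta\ph\|^2\le(\theta_c-\theta)\|\nabla\ph\|^2,\label{l2loc}\\
\frac d{dt}\mathcal G(\ph)+\|\nabla\mu\|^2\le\ep^2\|\nabla\uu\|_\infty\|\nabla\ph\|^2.\nonumber
\end{gather}
As $F$ is bounded and $\|\nabla\ph\|^2\le\|\ph\|\|\Delta\ph\|$, we obtain (b), (c), and a bound in $L^\infty(t_0,T;V)$ which does not depend on $\ph_0$. The monotonicity of $F'$ gives Lipschitz dependence on $\ph_0$ in $V'$. Interpolation between $V$ and $V'$ proves (a).

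In all cases, (b) gives $\|\ph(t)-\ph_0\|_{V'}=O(\sqrt t)$ uniformly for bounded $\uu$. Together with (c) this proves (d).
\end{proof}

We write $S_t\ph_0$ for the solution with $\uu=\mathbf0$. In \textbf{(N)}, solutions of the coupled system are the weak solutions of \cite[Definition~1]{FGS} that satisfy the energy inequality.

\begin{lem}\label{force}
In the settings \textbf{\upshape(N)} and \textbf{\upshape(L)}, every pair $[\uu,\ph]$ as in Lemma~\ref{basic} is the unique solution of the coupled system for some control $\vv\in L^2(0,T;G_{div})$.
\end{lem}

\begin{proof}
Put $\vv:=\mathbb P[\uu_t-2\dv(\nu(\ph)D\uu)+(\uu\cdot\nabla)\uu-\boldsymbol f(\ph)]$. It belongs to $L^2(0,T;G_{div})$ by Lemma~\ref{basic}. In \textbf{(L)}, weak solutions of finite energy are unique \cite{GMT}. In \textbf{(N)}, let $[\uu+\ww,\ph+z]$ be another solution with the same data. Since $\uu$ is regular, it is an admissible test function, and the energy inequality gives
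\[
\frac12\|\ww(t)\|^2+\nu_1\int_0^t\|\nabla\ww\|^2\le C_{\ep,\uu}\int_0^t\big(\|\ww\|^2+\|z\|\|\nabla\ww\|+\|z\|\|\ww\|\big).
\]
By \eqref{stab} and Gronwall's lemma, $\ww$ and $z$ vanish.
\end{proof}

In particular, if $d=2$ and the data satisfy the hypotheses of \cite{FGS}, then the states constructed in \textbf{(N)} are values of the control-to-state map of that paper.

\section{Fast stirring and admissible paths}\label{stir}

In this section $\ep$ is fixed. For $\ph\in X$ and $c\in\R$ we set
\[
k_\ph(c):=\int_\Omega(\ph-c)_+,\qquad l_\ph(c):=\int_\Omega(c-\ph)_+ .
\]
The difference $k_\ph-l_\ph$ is the same for all $\ph\in X$. We say that $\ph$ \emph{majorizes} $\chi\in X$, and write $\chi\prec\ph$, if $k_\chi\le k_\ph$ on $\R$. We shall use the criterion
\begin{equation}\label{crit}
a\le\chi\le b,\quad\|\chi-M\|_{L^1}\le\min\{k_\ph(b),l_\ph(a)\}\quad\Longrightarrow\quad\chi\prec\ph .
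\end{equation}
Indeed, $k_\chi(c)=0$ for $c\ge b$, and $k_\chi(c)\le\|\chi-M\|_{L^1}\le k_\ph(b)\le k_\ph(c)$ for $M\le c<b$. For $c<M$ one argues with $l$.

Let $\mathcal D$ be the group of time-one maps of solenoidal fields $\UU\in C_c^\infty(\Omega\times(0,1))^d$.

\begin{lem}\label{rearr}
If $\chi\prec\ph$, then $\ph\circ\Phi_n^{-1}\rightharpoonup\chi$ in $H$ for some $\Phi_n\in\mathcal D$.
\end{lem}

\begin{proof}
The set $\{\chi:\chi\prec\ph\}$ is the weak closure of the set of functions equimeasurable with $\ph$ (see \cite{ALT,Ry}), and the weak topology of $X$ is metrizable. So we may assume that $\chi$ and $\ph$ are equimeasurable. Let $\overline{\mathcal D}$ be the closure, in the strong operator topology, of the isometries $\ph\mapsto\ph\circ\Phi^{-1}$ of $H$. It is closed under composition.

The function $h_p=((x_1/2)^{2p}+x_2^{2p})^{1/p}$, $p\in\mathbb N$, is even and homogeneous of degree two. Hence all nontrivial orbits of $\nabla^\perp h_p$ have the same period, and half a period maps $(x_1,x_2)$ to $(-x_1,-x_2)$. Multiply this field by a cutoff function of $h_p$ supported in $(0,1)$ and, if $d=3$, by a cutoff function of $x_3$. It remains solenoidal. Let $p\to\infty$ and let the cutoffs tend to one. After scaling, we see that $\overline{\mathcal D}$ contains a half-turn of any box in $\Omega$ made of two adjacent cubes, which exchanges the two cubes and fixes the complement of the box. By composition, every permutation of a face-connected family of grid cubes in $\Omega$ is induced by an element of $\overline{\mathcal D}$.

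Such families of dyadic cubes exhaust $\Omega$. Replace $\ph$ and $\chi$ by their averages on the cubes, and permute the first step function so that it is ordered like the second. Their distance on the union of the cubes is then the distance between their decreasing rearrangements. This tends to zero as the grid is refined.
\end{proof}

\medskip\noindent
\textbf{Four Fourier modes.} In the setting \textbf{(P)}, the velocity solves
\[
\uu_t-\nu\Delta\uu+B(\uu)=\mathbb P\boldsymbol f(\ph)+\vv,\qquad B(\uu):=\mathbb P(\uu\cdot\nabla)\uu .
\]
The force $\boldsymbol f(\ph)$ is bounded uniformly on $X$, and it has zero mean because $\nabla K$ is odd. The usual two-dimensional energy estimates, together with \eqref{l2} and \eqref{stab}, show that the coupled system is well posed in $Z:=G_{div}\times X$. We give $Z$ the product of the strong and the weak topology. As in Lemma~\ref{basic}(a), for a fixed control, convergence of the data in $Z$ implies convergence of the solutions in $C([t_0,T];G_{div}\times H)$.

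We write $z\Rightarrow z'$ if every neighbourhood of $z'$ can be reached from $z$ in arbitrarily short time. By continuity, this relation is transitive, and it is closed in $z'$. More generally, $z\Rightarrow z'$ whenever $z'$ is a limit of end points of finite chains, made of such moves and of true evolutions, which start at $z$ and whose total duration tends to zero.

\begin{lem}\label{four}
In the setting \textbf{\upshape(P)}, $[\uu_0,\ph]\Rightarrow[\uu_1,\chi]$ for all $\uu_0,\uu_1\in G_{div}$ and all $\chi\prec\ph$.
\end{lem}

\begin{proof}
For a regular solenoidal field $\UU(x,t)$ and a smooth function $\zeta(x,t)$, every solution satisfies
\begin{align}
\frac d{dt}\|\uu-\UU\|&\le\|\nabla\UU\|_\infty\|\uu-\UU\|+\|\UU_t-\nu\Delta\UU+B(\UU)-\vv\|+C,\label{e1}\\
\Big|\frac d{dt}\int_\Omega\ph\zeta\Big|&\le\|\zeta_t+\uu\cdot\nabla\zeta\|_{L^1}+C\|\zeta\|_{C^2}.\label{e2}
\end{align}

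\emph{Step 1. Changing the velocity.} Let $W$ be the set of $\ww\in G_{div}$ such that $[\uu_0,\ph]\Rightarrow[\uu_0+a\ww,\ph]$ for all states and all $a\in\R$. It is a closed subspace. Below, $\tilde\uu$ is a smooth field arbitrarily close to $\uu_0$.

For $\ww\in\mathcal E$, use the control $\ww/\tau$ during the time $\tau$. Apply \eqref{e1} with $\UU=\tilde\uu+t\ww/\tau$, and \eqref{e2} with $\zeta$ independent of time. Letting $\tau\to0$ shows that $\mathcal E\subset W$.

Next let $\ww\in W$ be smooth. Move to $[\uu_0+\tau^{-1/2}\ww,\ph]$, evolve with $\vv=\mathbf0$ during the time $\tau$, and subtract $\tau^{-1/2}\ww$. For $\UU=\tau^{-1/2}\ww+\tilde\uu-tB(\ww)/\tau$, both $\nabla\UU$ and the residual in \eqref{e1} are $O(\tau^{-1/2})$. Also $\int_0^\tau\|\uu\|=O(\tau^{1/2})$. Hence $[\uu_0,\ph]\Rightarrow[\uu_0-B(\ww),\ph]$.

For $\ww=a\,k^\perp\cos(k\cdot x+\alpha)+l^\perp\cos(l\cdot x+\beta)$ we have
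\[
\operatorname{curl}B(\ww)=a\,(k^\perp\cdot l)(|k|^2-|l|^2)\cos(k\cdot x+\alpha)\cos(l\cdot x+\beta).
\]
So if $W$ contains the modes of two nonparallel wave vectors $k,l$ of different lengths, it contains those of $k\pm l$. From $(1,0)$ and $(1,1)$ we obtain in turn $(0,1)$, all $(1,j)$ with $j\ge2$, all $(n,j)$ with $j\ge2$, and all $(n,1)$ and $(n,0)$ with $n\ne0$. Thus $W=G_{div}$.

\emph{Step 2. Changing the concentration.} Let $\Phi\in\mathcal D$ be generated by $\UU$, and put $\UU^\tau=\tau^{-1}\UU(x,t/\tau)$ with $\tau\le1$. Evolve with $\vv=\mathbf0$ on $(0,\tau)$, and use Step~1 to reset the velocity to $\UU^\tau$ at the times $j\tau/N$, $0\le j<N$. By \eqref{e1}, $\|\uu-\UU^\tau\|\le C/(N\tau)$. Take in \eqref{e2} a function transported by $\UU^\tau$. As $N\to\infty$ and $\tau\to0$, the final concentration tends weakly to $\ph\circ\Phi^{-1}$. We reset the final velocity to $\uu_1$ and conclude by Lemma~\ref{rearr}.
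\end{proof}

\medskip\noindent
\textbf{Ideal processes.} We may now treat a passage to a majorized profile as instantaneous.

\begin{defn}
An \emph{ideal process} consists of $\uu\in C^1([0,T];\mathcal U)$, finitely many times $t_j\in(0,T)$, and a function $\ph$ which solves \eqref{conv} between these times. At each $t_j$ it jumps to a smooth profile $\ph(t_j)\prec\ph(t_j-)$, and $\uu$ vanishes on a right neighbourhood of $t_j$.
\end{defn}

\begin{prop}\label{ideal}
For every ideal process there are controls whose states $[\uu_n,\ph_n]$ have the same initial value and satisfy
\[
\ph_n\to\ph\ \text{ in }L^2(Q),\qquad[\uu_n(T),\ph_n(T)]\to[\uu(T),\ph(T)]\ \text{ in }G_{div}\times H.
\]
In \textbf{\upshape(N)} and \textbf{\upshape(L)} one has $\uu_n(T)=\uu(T)$.
\end{prop}

\begin{proof}
It suffices to approximate each piece between consecutive points of $\{0,T\}\cup\{t_j\}$, starting from the exact state before its initial jump. The pieces are then chosen from the last to the first, and they can be joined because the state depends continuously on the data. The first piece has no jump.

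Consider \textbf{(N)} or \textbf{(L)}. By Lemma~\ref{force} we may prescribe the velocity. Let $\Phi\in\mathcal D$ be generated by $\UU$, and use the velocity $\tau^{-1}\UU(x,(t-t_j)/\tau)$ on $(t_j,t_j+\tau)$. Call the solution $\ph^\tau$. Test \eqref{conv} by a function $\zeta\in C_c^\infty(\Omega)$ transported by this velocity. By Lemma~\ref{basic}(b),
\[
\int_\Omega\ph^\tau(t_j+\tau)\,\zeta\circ\Phi^{-1}-\int_\Omega\ph(t_j-)\,\zeta=O(\sqrt\tau).
\]
By Lemma~\ref{rearr}, we can therefore reach states converging weakly to $\ph(t_j)$, in times tending to zero. Afterwards we use the velocity $\uu$. Since $\uu$ vanishes just after $t_j$, Lemma~\ref{basic}(a) gives strong convergence at all later times.

In \textbf{(P)}, move at time $t_j$ to $[\uu(t_j),\ph(t_j)]$ by Lemma~\ref{four}. Then evolve with $\vv=\mathbf0$, and reset the velocity to $\uu(t)$ at the points of a fine partition. By \eqref{e1} with $\UU=\uu$, and by \eqref{stab}, the errors in both components tend to zero with the mesh size. Each move is followed by an interval with zero control. So the moves can be replaced by short true controls, again from the last to the first.
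\end{proof}

\medskip\noindent
\textbf{Admissible paths.} Let $\psi\in X$ be smooth, with $|\psi|<1$, and equal to a single constant near $\partial\Omega$. Its \emph{uphill flux} through the level $c$ is
\[
q_\psi(c):=\int_{\{\psi>c\}}\dv\big(\zeta\JJ_\ep(\psi)\big),
\]
where $\zeta\in C_c^\infty(\Omega)$ equals one near $\supp\nabla\psi$. This does not depend on $\zeta$, since $\psi$ is locally constant off $\supp\nabla\psi$. In particular,
\begin{equation}\label{q}
q_\psi(c)=\int_{\{\psi>c\}}A_\ep\psi\qquad\text{or}\qquad q_\psi(c)=-\int_{\{\psi\le c\}}A_\ep\psi,
\end{equation}
according to which of the two sets stays away from $\partial\Omega$. On the torus both formulas hold. If $\supp\nabla\psi$ splits into disjoint compact parts, we may take for $\zeta$ a sum of cutoffs with disjoint supports. Then $q_\psi$ is the sum of the \emph{contributions} of the parts.

\begin{defn}
Let $\psi\in C^\infty(\overline\Omega\times[t',t''])$ satisfy $|\psi|<1$ and $\psi(t)\in X$, and let each $\psi(t)$ be constant on a fixed collar of $\partial\Omega$. The path $\psi$ is \emph{admissible} if there is $r>0$ such that, for all $t$ and $c$,
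\begin{equation}\label{adm}
\Gamma(t,c):=q_{\psi(t)}(c)-\int_{\{\psi(t)>c\}}\psi_t\ \ge\ r\min\big\{|\{\psi(t)>c\}|,\,|\{\psi(t)\le c\}|\big\}.
\end{equation}
\end{defn}

\begin{prop}\label{follow}
Let $\psi$ be admissible. For all small $h>0$,
\[
\psi(t)\prec S_h\psi(t-h)\qquad\text{for }t'+h\le t\le t''.
\]
Hence there are ideal processes with $\uu=\mathbf0$ which start at $\psi(t')$, stay arbitrarily close to $\psi(t)$ in $H$, and end in a state majorizing $\psi(t'')$.
\end{prop}

\begin{proof}
Let $\Omega'$ be the complement of the collar. We first check that
\begin{equation}\label{cons}
S_h\psi(t)=\psi(t)+hA_\ep\psi(t)+o(h)\qquad\text{uniformly on }\Omega'\times[t',t''].
\end{equation}
In \textbf{(L)}, the data are smooth, separated from $\pm1$, and compatible to all orders. So the solutions are smooth, with uniform bounds, for a short time. In the nonlocal case, $\ph(h)=S_h\psi(t)$ solves the heat equation with right-hand side $-\dv(m(\ph)\nabla K_\ep*\ph)$, and all space derivatives of $K_\ep*\ph$ are bounded. By interior parabolic regularity, all space derivatives of $\ph$ are bounded near $\Omega'$, up to $h=0$. By \eqref{stab} and compactness, $\ph(h)\to\psi(t)$ in $H$ uniformly in $t$. Hence $A_\ep\ph(h)\to A_\ep\psi(t)$ uniformly on $\Omega'$, which gives \eqref{cons}.

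Put $R=S_h\psi(t-h)-\psi(t)$. It has zero mean, and $R=h(A_\ep\psi-\psi_t)(t)+o(h)$ on $\Omega'$. Let $E=\{\psi(t)>c\}$, and let $E'$ be the one of the sets $E$, $\Omega\setminus E$ which avoids the collar; on the torus take the smaller one. Then $|E'|\le C\min\{|E|,|\Omega\setminus E|\}$. Since $R$ and $\psi_t$ have zero mean, \eqref{q} and \eqref{adm} give
\[
\int_ER=h\,\Gamma(t,c)+o(h)|E'|\ge0
\]
for small $h$, uniformly in $t$ and $c$. Therefore
\[
k_{S_h\psi(t-h)}(c)\ge\int_E\big(S_h\psi(t-h)-c\big)\ge\int_E\big(\psi(t)-c\big)=k_{\psi(t)}(c).
\]
The ideal process jumps to $\psi(t)$ at the points of a fine uniform partition.
\end{proof}

\section{Construction of unmixing paths}\label{unmix}

Let $A$ be the operator $A_1$ on the whole of $\R^d$. A \emph{cell} over the background $e\in(-1,1)$ is a function $P\in C_c^\infty(\R^d)$ with $\int P=0$ and $|e+P|<1$. We set
\[
E_c(P):=\begin{cases}\{P>c\},&c\ge0,\\ \{P\le c\},&c<0,\end{cases}
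\qquad \mathsf Q(P,c):=\sgn(c)\int_{E_c(P)}A(e+P),
\]
with $\sgn(0)=1$. Both $|E_c|$ and $\mathsf Q$ are additive over cells whose supports are more than one unit apart. Suppose that $\psi=e+P((\cdot-x_0)/\ep)$ within distance $2\ep$ of the rescaled support, and that this region lies in $\Omega$. We then say that $\psi$ contains an \emph{$\ep$-copy} of $P$. By scaling, its contribution to $q_\psi(e+c)$ is $\ep^{d-2}\mathsf Q(P,c)$. A fixed ball has room for $\alpha\ep^{-d}$ such copies if $\alpha>0$ is small enough.

\medskip\noindent
\textbf{Two sources of uphill flux.} The first source is the spinodal instability.

\begin{lem}\label{spin}
Let $\theta<\theta_c$. There are $r>0$, $a\in(0,1/4]$ and a cell $P^*$ over $e=0$, with range $[-a,a]$, such that $\mathsf Q(P^*,c)\ge r|E_c(P^*)|$ for all $c$.
\end{lem}

\begin{proof}
Let $g(y)=y_1\exp(-1/(1-|y|^2))$ for $|y|<1$, and $g=0$ elsewhere. On the half-ball $\{g>0\}$ the Hessian of $\ln g$ is negative definite. So the only critical point of $g$ there is its maximum point, at which $\Delta g<0$. For $0\le c<\max g$,
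\[
-\int_{\{g>c\}}\Delta g=\int_{\partial\{g>c\}}|\nabla g|>0;
\]
for $c=0$ the positivity comes from the flat face. The quotient of this number by $|\{g>c\}|$ is continuous in $c$ and has a positive limit as $c\uparrow\max g$. Since $g$ is odd, there is $r_1>0$ with
\[
-\sgn(c)\int_{E_c(g)}\Delta g\ge r_1|E_c(g)|\qquad\text{for all }c.
\]
Take $P^*=\sigma g(\cdot/L)$. For the nonlocal and the local operator alike,
\[
AP^*=\sigma L^{-2}\big[(\theta-\theta_c)(\Delta g)(\cdot/L)+O(\sigma^2+L^{-1})\big]
\]
uniformly on $\R^d$. It remains to choose $\sigma>0$ small and $L$ large.
\end{proof}

The second source is the wall, where the convolution is cut off. It works at every temperature. Let $\rho(x)=\dist(x,\partial\Omega)$ and $\widehat K(s)=\int_{\R^{d-1}}K(s,y')\,dy'$. By \textbf{(K)}, there is $\ell\in(0,1)$ such that $\widehat K>0$ on $[0,\ell]$. Fix a smooth function $\omega$ with $\omega=1$ on $[0,\ell/2]$, $\omega'<0$ on $(\ell/2,\ell)$, and $\omega=0$ on $[\ell,\infty)$.

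\begin{lem}\label{wall}
In the setting \textbf{\upshape(N)}, let $I\subset(0,1)$ be compact. There are $a_0,c_0>0$ with the following property for small $\ep$. If
\[
\psi=e-a\,\omega(\rho/\ep)\quad\text{on }\{\rho<3\ep\},\qquad e\in I,\quad0<a\le a_0,
\]
then the contribution of this layer to $q_\psi(c)$ is at least $c_0/\ep$ for $c\in[e-a,e)$, and is zero for all other $c$.
\end{lem}

\begin{proof}
For $c\notin[e-a,e)$, the set $\{\psi>c\}$ contains the layer or misses it, and the contribution vanishes. Otherwise it meets the layer in $\{\rho>s\ep\}$ for some $s\in[\ell/2,\ell)$. By the divergence theorem, the contribution is
\[
-\int_{\{\rho=s\ep\}}\JJ_\ep(\psi)\cdot\nabla\rho
=\int_{\{\rho=s\ep\}}\Big(e\,m(e)\,\nabla\rho\cdot(\nabla K_\ep*1)+O(a/\ep)\Big).
\]
After rescaling by $\ep$, the domain converges locally to a half-space. Hence $\ep\nabla\rho\cdot(\nabla K_\ep*1)=\widehat K(s)+o(1)$, uniformly on this surface and in $s$. The area of the surface tends to $|\partial\Omega|$, and $e\,m(e)\widehat K(s)$ has a positive lower bound. The claim follows for small $a_0$.
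\end{proof}

\medskip\noindent
\textbf{The cascade.} The next lemma is the key step. It holds at every temperature, and gives cells whose flux is uphill at all levels outside an arbitrarily narrow window.

\begin{lem}\label{casc}
Let $\eta>0$ and $|e|+\eta<b<1$. There are $r>0$ and cells $P_s$ over $e$, depending affinely on $s\in[0,1]$, such that $|P_0|\le\eta$, $|e+P_s|\le b$, the function $e+P_1$ attains both values $\pm b$, and
\begin{equation}\label{up}
\mathsf Q(P_s,c)\ge r|E_c(P_s)|\qquad\text{for all }s\in[0,1],\ |c|\ge\eta .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. A peak whose top rises.} Choose $w\in C_c^\infty(\R^d)$ with
\[
\int w=0,\qquad w\ge-\eta/4,\qquad w<1\ \text{ off the origin},\qquad w=1-|y|^4\ \text{ near the origin}.
\]
In the nonlocal case we also require $\int w\,\Delta K<0$. This is possible. Indeed, $\Delta K$ has zero integral and does not vanish identically, so it is positive on a small ball not containing the origin. We let $1-w$ have a bump of height one in that ball and be very small on the rest of the unit ball. Then $\int(1-w)\Delta K>0$. The condition $\int w=0$ is arranged outside the unit ball.

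Consider amplitudes $\sigma$ with $|\sigma|\ge\eta$ and $|e+\sigma|\le b$. They form a compact subset of $(-2,2)$, and each $\sigma w$ is a cell with $|e+\sigma w|\le b$. Since $\nabla w$ and $\Delta w$ vanish at the origin,
\[
\frac1\sigma A(e+\sigma w)(0)=\begin{cases}-m(e+\sigma)\int w\,\Delta K&\text{in the nonlocal case},\\ \Delta^2|y|^4=8d(d+2)&\text{in the local case}.\end{cases}
\]
Both numbers are positive. By compactness there are $\kappa,r_0>0$, independent of $\sigma$, such that
\begin{equation}\label{top}
\sgn(\sigma)A(e+\sigma w)\ge r_0\qquad\text{on }\{|\sigma|w\ge|\sigma|-\kappa\}.
\end{equation}

\emph{Step 2. Lower peaks cover the losses of higher ones.} Fix an integer $n\ge4/\kappa$, and set for $0\le j\le n$
\[
\sigma_j^\pm(s)=\pm\Big(\eta+\frac{sj}n(b\mp e-\eta)\Big).
\]
Let $\Lambda\ge2$ be an integer. We define $P_s$ as the sum, over all $j$ and both signs, of $\Lambda^{n-j}$ translates of $\sigma_j^\pm(s)w$. The translations do not depend on $s$, and the supports are more than one unit apart. All the assertions except \eqref{up} are clear.

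Let $c\ge\eta$; the case $c\le-\eta$ is symmetric. The peaks with negative amplitude do not exceed $\eta/2$, so they play no role. Call $j$ \emph{bad} if $\sigma_j^+>c+\kappa$, and \emph{good} otherwise. By \eqref{top}, each good peak satisfies $\mathsf Q\ge r_0|E_c|$. If no index is bad, we are done.

Otherwise let $j$ be the first bad index. Then $j\ge1$, because $\sigma_0^+=\eta$. Consecutive amplitudes differ by at most $\kappa/2$, so the good index $j-1$ has $\sigma_{j-1}^+>c+\kappa/2$. Each of the $\Lambda^{n-j+1}$ peaks with this index therefore has
\[
|E_c|\ge v_0:=|\{w>1-\kappa/4\}|>0.
\]
There are at most $2\Lambda^{n-j}$ bad peaks. Each satisfies $\mathsf Q-\frac{r_0}2|E_c|\ge-C_0$, with $C_0$ independent of $s$, $c$ and $\Lambda$. Consequently,
\[
\mathsf Q(P_s,c)-\frac{r_0}2|E_c(P_s)|\ge\Lambda^{n-j}\Big(\frac{r_0v_0}2\Lambda-2C_0\Big).
\]
This is nonnegative for large $\Lambda$.
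\end{proof}

\medskip\noindent
\textbf{Extraction of nearly pure material.} The loss of the cascade inside the window $|c|<\eta$ must be covered. At first we do this by using up the inhomogeneity of the initial state.

\begin{prop}\label{seed}
Let $\theta>0$, $\delta>0$ and $|M|<b<1$. There are $\alpha,L>0$ such that the following holds for small $\ep$. There is an admissible path $\psi$ on $[0,L\ep^2]$ such that $\psi(0)\prec\ph$ for all $\ph\in X$ with $\|\ph-M\|\ge\delta$, and whose final value satisfies
\[
k_\psi(b)\ge\alpha,\qquad l_\psi(-b)\ge\alpha .
\]
\end{prop}

\begin{proof}
For such $\ph$ we have $k_\ph(M)=l_\ph(M)=\frac12\|\ph-M\|_{L^1}\ge\delta^2/4$. Choose $\eta>0$ with $8\eta|\Omega|\le\delta^2/4$ and $|M|+4\eta<b$. By \eqref{crit}, $\ph$ majorizes every $\chi\in X$ with $|\chi-M|\le4\eta$.

Fix $b'\in(b,1)$, and let $P_s$ be given by Lemma~\ref{casc} for $e=M$, $\eta$ and $b'$. Choose $Y\in C_c^\infty(\Omega)$ with zero mean and range $[-1,1]$, and a ball $O\Subset\Omega\setminus\supp Y$. With $N=\lfloor\alpha_0\ep^{-d}\rfloor$ copies placed in $O$, set
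\[
\psi(x,t)=M+(4-s)\eta\,Y(x)+\sum_{i=1}^NP_s\Big(\frac{x-x_i}\ep\Big),\qquad s=\frac t{L\ep^2}.
\]
Then $|\psi(0)-M|\le4\eta$. By \eqref{q},
\[
\Gamma(t,M+c)=\sgn(c)\int_{E_c(\psi-M)}(A_\ep\psi-\psi_t).
\]
The domain of integration is the union of a set $E^Y\subset\supp Y$ and a set $E^P\subset O$.

On $\supp Y$ we have $A_\ep\psi=O(1)$, since the derivatives can be moved from $K_\ep$ onto $\psi$. There, $\psi_t=-\eta Y/(L\ep^2)$. The average of $|Y|$ over $E^Y$ is at least $y_0>0$, the smaller of its averages over $\{Y>0\}$ and $\{Y<0\}$. So for small $\ep$ the set $E^Y$ contributes at least
\begin{equation}\label{fuel}
\frac{\eta y_0}{2L\ep^2}|E^Y| .
\end{equation}

If $|c|\ge\eta$, then by \eqref{up} the set $E^P$ contributes at least $\ep^{-2}(r-C/L)|E^P|$. We fix $L$ so that $C/L\le r/2$. Then \eqref{adm} holds at these levels.

If $|c|<\eta$, the set $E^P$ contributes at least $-C\alpha_0\ep^{-2}$, while $E^Y$ contains one of the sets $\{\pm Y>1/3\}$. For small $\alpha_0$, the term \eqref{fuel} dominates, and $\Gamma$ has a positive lower bound at these levels.

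Thus $\psi$ is admissible. At $s=1$, each copy attains $\pm b'$ and so adds a fixed multiple of $\ep^d$ to $k_\psi(b)$ and to $l_\psi(-b)$.
\end{proof}

\medskip\noindent
\textbf{Following an arbitrary path.} Once nearly pure material is available, the cascade can be driven by one of the two sources. Put
\[
\tau_\ep:=\ep^2\quad\text{if }\theta<\theta_c,\qquad\tau_\ep:=\ep\quad\text{if }\theta\ge\theta_c .
\]

\begin{prop}\label{engine}
Assume that $\theta<\theta_c$, or that the setting is \textbf{\upshape(N)}. Let $1/2<b<1$, and let $\Psi\in C^\infty(\overline\Omega\times[0,1])$ satisfy $\Psi(s)\in X$ and $|\Psi|<b$. For every $\xi>0$ there is $C_*$ such that, for small $\ep$ and all $T'\ge C_*\tau_\ep$, there is an admissible path $\psi$ on $[0,T']$ with
\[
|\psi|\le b,\qquad\|\psi(t)-\Psi(t/T')\|_{L^1}\le\xi\quad\text{for all }t .
\]
\end{prop}

\begin{proof}
If $\theta<\theta_c$, take $a$ from Lemma~\ref{spin} and set $e=0$, $\eta=a/2$. If $\theta\ge\theta_c$, take $a=\min\{a_0,1/4\}$, with $a_0$ from Lemma~\ref{wall} for $I=\{1/2\}$, and set $e=(1-a)/2$, $\eta=a/4$. Let $P_1$ be given by Lemma~\ref{casc} for these $e,\eta,b$. Fix $b_1\in(1/2,b)$ with $|\Psi|<b_1$.

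By means of cutoff functions we modify $\Psi$ so that it equals $e$ near a small closed ball $\overline O\subset\Omega$ and equals $1/2$ on a thin collar of $\partial\Omega$. We restore the mean value with a small multiple of a fixed bump function supported elsewhere. The resulting function $\widetilde\Psi$ is smooth and independent of $\ep$. We may arrange that
\[
|\widetilde\Psi|<b_1,\qquad\|\widetilde\Psi(s)-\Psi(s)\|_{L^1}+2|O|\le\xi/2 .
\]
We define $\psi(t)$ as the sum of three parts:
\begin{itemize}
\item the macroscopic part $\widetilde\Psi(t/T')$;
\item a source, which consists of $\lfloor\alpha_0\ep^{-d}\rfloor$ $\ep$-copies of $P^*$ in $O$ if $\theta<\theta_c$, and of the layer $-a\,\omega(\rho/\ep)$ if $\theta\ge\theta_c$;
\item a cascade, which consists of $\lfloor\alpha_1\ep^{2-d}/\tau_\ep\rfloor$ $\ep$-copies of $P_1$ in $O$.
\end{itemize}
Here $\alpha_0>0$ is fixed so small that all copies fit in $O$ when $\alpha_1\le\alpha_0$. The mass $O(\ep)$ of the layer is compensated by the bump function, which we include in the macroscopic part. For small $\ep$, the two bounds in the statement hold. We now estimate the contributions to $\Gamma(t,c)$.

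The macroscopic part, including the term with $\psi_t$, contributes at least $-C_1(1+1/T')$. Indeed, its gradient is supported at a fixed distance from the wall and from $O$, and there $\JJ_\ep(\psi)$ is bounded in $C^1$. This contribution vanishes if $|c|\ge b_1$.

By Lemma~\ref{spin} or Lemma~\ref{wall}, the contribution of the source is nonnegative for all $c$. It is at least $c_1/\tau_\ep$ for $|c-e|<\eta$, with some $c_1>0$.

The cascade contributes at least $-C_2\alpha_1/\tau_\ep$ for $|c-e|<\eta$. For $|c-e|\ge\eta$ it contributes at least $r\ep^{-2}|E^P|$, where $E^P$ is the union of the rescaled sets $E_{c-e}(P_1)$. If moreover $|c|<b_1$, this is at least $c_2\alpha_1/\tau_\ep$ with some $c_2>0$, because $e+P_1$ attains $\pm b$.

Fix $\alpha_1\in(0,\alpha_0]$ with $C_2\alpha_1\le c_1/2$. For $|c|<b_1$ we obtain
\[
\Gamma(t,c)\ge\frac{\min\{c_1/2,\,c_2\alpha_1\}}{\tau_\ep}-C_1\Big(1+\frac1{T'}\Big)\ge1,
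\]
provided that $\ep$ is small and $T'/\tau_\ep$ is large. For $|c|\ge b_1$, the set $E^P$ is all of $\{\psi>c\}$ or all of $\{\psi\le c\}$, and $\Gamma\ge r\ep^{-2}|E^P|$. This proves \eqref{adm}.
\end{proof}

\section{Controllability}\label{contr}

We begin with the system studied in \cite{FGS}.

\begin{thm}\label{main}
Consider the setting \textbf{\upshape(N)}, at any temperature $\theta>0$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there are $C_*,\ep_*>0$ such that \textbf{\upshape(AC)$_\delta$} holds whenever $\ep\le\ep_*$ and $T\ge C_*\tau_\ep$. The final velocity is attained exactly.
\item[(ii)] There are $\delta_0,c_*>0$ such that \textbf{\upshape(AC)$_\delta$} fails whenever $\delta\le\delta_0$, $\ep\le1$ and $T\le c_*\tau_\ep$.
\item[(iii)] If $M\ne0$, then {\upshape(i)} holds without the restriction $\|\ph_0-M\|\ge\delta$, with $\tau_\ep$ replaced by $\ep$.
\end{itemize}
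\end{thm}

\begin{proof}
Fix $\ph_*\in X$ with values in $\{-1,1\}$. It majorizes every element of $X$, and $k_{\ph_*}>k_M$ on $(-1,1)$.

\emph{Step 1. Choice of the parameters in (i).} Take $\lambda\in(0,1)$ with $2\lambda|\Omega|^{1/2}\le\delta/4$. On the compact interval $I_\lambda=(1-\lambda)[-1,1]+\lambda M$ we have $\lambda(k_{\ph_*}-k_M)\ge2\xi_0$ for some $\xi_0>0$. Given $\ph_1\in X$, choose a smooth $\tilde\ph_1\in X$ with $\|\tilde\ph_1-\ph_1\|\le\delta/4$, and put $\chi=(1-\lambda)\tilde\ph_1+\lambda M$. Then $\|\chi-\ph_1\|\le\delta/2$, and $\chi$ takes its values in $I_\lambda$. By convexity, $k_\chi\le k_{\ph_*}-2\xi_0$ on $I_\lambda$. Hence
\begin{equation}\label{fin}
\chi\prec\psi\qquad\text{for every }\psi\in X\text{ with }\|\psi-\ph_*\|_{L^1}\le2\xi_0 .
\end{equation}
Choose a smooth path $\Psi$ in $X$ with $|\Psi|<1$, $\Psi(0)=M$ and $\|\Psi(1)-\ph_*\|_{L^1}\le\xi_0$. Take $b\in(1/2,1)$ with $|\Psi|<b$. Let $\alpha,L$ be given by Proposition~\ref{seed} for $\delta/2$ and $b$, and put $\xi=\min\{\alpha,\xi_0\}$. None of $\Psi,b,L,\xi$ depends on the data, on the targets or on $\ep$.

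\emph{Step 2. Proof of (i).} Let $t_0\in(0,\ep^2]$ be small. We build an ideal process in four stages.
\begin{enumerate}
\item On $[0,t_0]$ we take $\uu=\vartheta(t)\uu_0$, where $\vartheta$ decreases smoothly from one to zero. By Lemma~\ref{basic}(d), $\|\ph(t_0-)-M\|\ge\delta/2$.
\item We jump to the path of Proposition~\ref{seed} and follow it by Proposition~\ref{follow}. The resulting state has $k(b)\ge\alpha$ and $l(-b)\ge\alpha$.
\item Let $\psi$ be the path of Proposition~\ref{engine} with $T'=T-2t_0-L\ep^2$. It exists if $T/\tau_\ep$ is large. Since $|\psi(0)|\le b$ and $\|\psi(0)-M\|_{L^1}\le\alpha$, the criterion \eqref{crit} allows us to jump to $\psi(0)$. We follow this path too.
\item By \eqref{fin}, we may jump to $\chi$ at time $T-t_0$. After a short rest, we raise the velocity smoothly from $\mathbf0$ to $\uu_1$. By Lemma~\ref{basic}(d), $\|\ph(T)-\chi\|\le\delta/4$.
\end{enumerate}
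Thus $\uu(T)=\uu_1$ and $\|\ph(T)-\ph_1\|\le3\delta/4$. Proposition~\ref{ideal} provides the control.

\emph{Step 3. Proof of (ii).} We claim that every controlled solution satisfies
\begin{equation}\label{var}
\|\ph(T)-M\|^2\le\|\ph_0-M\|^2+CT/\tau_\ep .
\end{equation}
For $\theta<\theta_c$ this follows from \eqref{l2}. Let $\theta\ge\theta_c$. Integration by parts gives
\[
\nabla K_\ep*\ph=K_\ep*\nabla\ph-\boldsymbol g,\qquad
\boldsymbol g(x)=\int_{\partial\Omega}K_\ep(x-y)\ph(y)\nn(y)\,dS(y),
\]
and $\|\dv\boldsymbol g\|_{L^1(\Omega)}+\|\boldsymbol g\|_{L^1(\partial\Omega)}\le C/\ep$. Moreover $\|K_\ep*\nabla\ph\|\le\theta_c\|\nabla\ph\|$ and $m(\ph)\nabla\ph=\nabla(\ph-\ph^3/3)$. The identity in \eqref{l2} and another integration by parts now yield
\begin{equation}\label{super}
\frac12\frac d{dt}\|\ph\|^2\le(\theta_c-\theta)\|\nabla\ph\|^2-\int_\Omega\nabla\Big(\ph-\frac{\ph^3}3\Big)\cdot\boldsymbol g\le\frac C\ep .
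\end{equation}
This proves \eqref{var}.

Fix a smooth nonconstant $\ph_0\in X$ with $\delta_0:=\|\ph_0-M\|\le\frac14\|\ph_*-M\|$, and take $\ph_1=\ph_*$. If $\|\ph(T)-\ph_*\|\le\delta_0$, then $\|\ph-M\|^2$ has increased by at least $\frac12\|\ph_*-M\|^2$. By \eqref{var}, this is impossible if $T/\tau_\ep$ is small.

\emph{Step 4. Proof of (iii).} By the symmetry $\ph\mapsto-\ph$ we may assume $M>0$. Every state majorizes the constant $M$. So it suffices to find an admissible path of duration $O(\ep)$ which leads from $M$ to a profile at a fixed distance from $M$. We then insert it after the first stage above, and apply Proposition~\ref{seed} with that distance.

Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\int_\Omega\zeta\ge\frac23|\Omega|$. Put
\[
Y_\ep=1-2\omega(\rho/\ep)-g_\ep\zeta ,
\]
where the number $g_\ep\in(0,3/2]$ makes the mean zero. For small $\ep$, the range of $Y_\ep$ is $[-1,1]$, and $\|Y_\ep\|$ is bounded away from zero. Let $a_0,c_0$ be given by Lemma~\ref{wall} for $I=[M,(1+M)/2]$, and let $s_0=\frac12\min\{a_0,1-M\}$. Consider
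\[
\psi=M+sY_\ep,\qquad s=\frac t{L'\ep}\in[0,s_0].
\]
For $c\notin[M-s,M+s)$, both sides of \eqref{adm} vanish. For the other levels, Lemma~\ref{wall} with $e=M+s$ and $a=2s$ gives
\[
\Gamma(t,c)\ge\frac{c_0}\ep-C-\frac{|\Omega|}{L'\ep}\ge1,
\]
if $L'=2|\Omega|/c_0$ and $\ep$ is small. So $\psi$ is admissible. Every state majorizing its final value lies at distance at least $s_0\|Y_\ep\|$ from $M$.
\end{proof}

Without the effect of the wall, the critical temperature decides controllability itself.

\begin{thm}\label{thresh}
Consider the setting \textbf{\upshape(P)} or \textbf{\upshape(L)}. There are $\delta_0,c_*>0$ such that the following holds.
\begin{itemize}
\item[(i)] Let $\theta<\theta_c$. For every $\delta>0$ there are $C_*,\ep_*>0$ such that \textbf{\upshape(AC)$_\delta$} holds whenever $\ep\le\ep_*$ and $T\ge C_*\ep^2$. It fails if $\delta\le\delta_0$ and $T\le c_*\ep^2$.
\item[(ii)] Let $\theta\ge\theta_c$. Then $\|\ph(t)-M\|$ is nonincreasing for every control. For $\delta\le\delta_0$, \textbf{\upshape(AC)$_\delta$} fails for all $\ep$ and $T$.
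\end{itemize}
\end{thm}

\begin{proof}
For $\theta<\theta_c$, Propositions~\ref{ideal}--\ref{engine} hold in these settings, so Steps~1 and~2 above apply without change. The estimate \eqref{var} follows from \eqref{l2} or \eqref{l2loc}, and it gives the lower bound on $T$ as in Step~3. For $\theta\ge\theta_c$, the monotonicity follows from \eqref{l2loc} in \textbf{(L)}, and from the first inequality in \eqref{super}, with $\boldsymbol g=\mathbf0$, in \textbf{(P)}. The pair $\ph_0,\ph_*$ of Step~3 then violates \textbf{(AC)$_\delta$}.
\end{proof}

\medskip\noindent
\textbf{The tracking problem.} We return to the functional \eqref{cost}. In the limit, the only constraints on the concentration are its mass and the bound $|\ph|\le1$.

\begin{cor}\label{track}
Assume that $\theta<\theta_c$, or that the setting is \textbf{\upshape(N)}. Fix $T>0$, $\uu_0\in\mathcal U$, a nonconstant $\ph_0\in X$, and targets $\ph_Q\in L^2(Q)$, $\ph_\Omega\in H$, $\uu_\Omega\in G_{div}$. If $\beta_1=\gamma=0$ and $\beta_2,\beta_3,\beta_4\ge0$, then
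\[
\lim_{\ep\to0}\ \inf_{\vv}\mathcal J=\frac{\beta_2}2\int_0^T\dist_H(\ph_Q(t),X)^2\,dt+\frac{\beta_4}2\dist_H(\ph_\Omega,X)^2 .
\]
\end{cor}

\begin{proof}
The right-hand side is a lower bound, since $\ph(t)\in X$. Let $\Pi$ be the projection of $H$ onto the closed convex set $X$. In the proof of Theorem~\ref{main}(i), take $\ph_1=\Pi\ph_\Omega$, a small $\delta$, and $\uu_1\in\mathcal U$ close to $\uu_\Omega$. Only the end points of $\Psi$ were prescribed there. So we may take $\Psi$ arbitrarily close to $s\mapsto\Pi\ph_Q(sT)$ in $L^2(0,1;H)$, and then take $\xi$ arbitrarily small. The third stage stays as close to $\psi$ as we wish, and the other stages last a time $O(\ep^2)$. Proposition~\ref{ideal} gives the upper bound.
\end{proof}

\begin{oss}\label{fixed}
The restrictions in these results are needed. Constant states are invariant under every control in \textbf{(P)} and \textbf{(L)}, and so is $\ph\equiv0$ in \textbf{(N)}. Moreover, in the nonlocal case the reachable set is never dense in $X$ for fixed $\ep\le1$. To see this, put $y=\int_\Omega m(\ph)=|\Omega|(1-M^2)-\|\ph-M\|^2$. By \eqref{l2} and Poincar\'e's inequality, $y'\ge c-C\ep^{-2}y$ with some $c>0$. Hence $y(T)\ge c'\min\{T,\ep^2\}$ with $c'>0$ independent of the control, whereas $y=0$ for fully separated profiles.
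\end{oss}

\begin{thebibliography}{99}

\bibitem{A} H. Abels, {\itshape On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 463--506.

\bibitem{AS} A. Agrachev, A. Sarychev, {\itshape Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing}, Comm. Math. Phys. \textbf{265} (2006), 673--697.

\bibitem{ALT} A. Alvino, G. Trombetti, P.-L. Lions, {\itshape On optimization problems with prescribed rearrangements}, Nonlinear Anal. \textbf{13} (1989), 185--220.

\bibitem{BG} Y. Brenier, W. Gangbo, {\itshape $L^p$ approximation of maps by diffeomorphisms}, Calc. Var. Partial Differential Equations \textbf{16} (2003), 147--164.

\bibitem{CGS} P. Colli, G. Gilardi, J. Sprekels, {\itshape Optimal velocity control of a viscous Cahn--Hilliard system with convection and dynamic boundary conditions}, SIAM J. Control Optim. \textbf{56} (2018), 1665--1691.

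\bibitem{FFIT} Y. Feng, Y. Feng, G. Iyer, J.-L. Thiffeault, {\itshape Phase separation in the advective Cahn--Hilliard equation}, J. Nonlinear Sci. \textbf{30} (2020), 2821--2845.

\bibitem{FGGS} S. Frigeri, C.\,G. Gal, M. Grasselli, J. Sprekels, {\itshape Two-dimensional nonlocal Cahn--Hilliard--Navier--Stokes systems with variable viscosity, degenerate mobility and singular potential}, Nonlinearity \textbf{32} (2019), 678--727.

\bibitem{FGR} S. Frigeri, M. Grasselli, E. Rocca, {\itshape A diffuse interface model for two-phase incompressible flows with nonlocal interactions and nonconstant mobility}, Nonlinearity \textbf{28} (2015), 1257--1293.

\bibitem{FGS} S. Frigeri, M. Grasselli, J. Sprekels, {\itshape Optimal distributed control of two-dimensional nonlocal Cahn--Hilliard--Navier--Stokes systems with degenerate mobility and singular potential}, Appl. Math. Optim. \textbf{81} (2020), 899--931.

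\bibitem{FRS} S. Frigeri, E. Rocca, J. Sprekels, {\itshape Optimal distributed control of a nonlocal Cahn--Hilliard/Navier--Stokes system in two dimensions}, SIAM J. Control Optim. \textbf{54} (2016), 221--250.

\bibitem{GL} G. Giacomin, J.\,L. Lebowitz, {\itshape Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits}, J. Statist. Phys. \textbf{87} (1997), 37--61.

\bibitem{GMT} A. Giorgini, A. Miranville, R. Temam, {\itshape Uniqueness and regularity for the Navier--Stokes--Cahn--Hilliard system}, SIAM J. Math. Anal. \textbf{51} (2019), 2535--2574.

\bibitem{GHM} N.\,E. Glatt-Holtz, D.\,P. Herzog, J.\,C. Mattingly, {\itshape Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations}, Ann. PDE \textbf{4} (2018), Art.~16.

\bibitem{HMT} V. Hern\'andez-Santamar\'ia, S. Majumdar, L. de Teresa, {\itshape Global controllability of the Cahn--Hilliard equation}, arXiv:2512.12562.

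\bibitem{HMW} V. Hern\'andez-Santamar\'ia, S. Majumdar, Y. Wu-Zhang, {\itshape Global strong solutions of the three-dimensional Cahn--Hilliard--Navier--Stokes system via finite-dimensional scalar forcing}, arXiv:2610.40898.

\bibitem{HRR} E. Hess-Childs, R. Raqu\'epas, K. Rowan, {\itshape Divergence-free drifts decrease concentration}, arXiv:2503.16723.

\bibitem{HW} M. Hinterm\"uller, D. Wegner, {\itshape Optimal control of a semidiscrete Cahn--Hilliard--Navier--Stokes system}, SIAM J. Control Optim. \textbf{52} (2014), 747--772.

\bibitem{KNRT} K. Koike, V. Nersesyan, M. Rissel, M. Tucsnak, {\itshape Relaxation enhancement by controlling incompressible fluid flows}, arXiv:2506.22233.

\bibitem{MEDS} E. Malvetti, F. vom Ende, G. Dirr, T. Schulte-Herbr\"uggen, {\itshape Reachability, coolability, and stabilizability of open Markovian quantum systems with fast unitary control}, arXiv:2308.00561.

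\bibitem{N} V. Nersesyan, {\itshape Approximate controllability of Lagrangian trajectories of the 3D Navier--Stokes system by a finite-dimensional force}, Nonlinearity \textbf{28} (2015), 825--848.

\bibitem{RS} E. Rocca, J. Sprekels, {\itshape Optimal distributed control of a nonlocal convective Cahn--Hilliard equation by the velocity in three dimensions}, SIAM J. Control Optim. \textbf{53} (2015), 1654--1680.

\bibitem{Ry} J.\,V. Ryff, {\itshape Majorized functions and measures}, Indag. Math. \textbf{30} (1968), 431--437.

\bibitem{STK} S.\,E. Sklarz, D.\,J. Tannor, N. Khaneja, {\itshape Optimal control of quantum dissipative dynamics: analytic solution for cooling the three-level $\Lambda$ system}, Phys. Rev. A \textbf{69} (2004), 053408.

\bibitem{Y} H. Yuan, {\itshape Characterization of majorization monotone quantum dynamics}, IEEE Trans. Automat. Control \textbf{55} (2010), 955--959.

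\end{thebibliography}
\end{document}
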